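\documentclass[12pt]{amsart}
\usepackage{amsfonts,amsthm,amsmath,amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}

\theoremstyle{remark}
\newtheorem{example}[thm]{Example}
\newtheorem{remark}[thm]{Remark}
\newtheorem{defin}{Definition}

\def\Z{\mathbb{Z}}
\def\Q{\mathbb{Q}}
\def\R{\mathbb{R}}
\def\P{\mathbb{P}}
\def\vol{{\rm vol}}
\def\Ann{{\rm Ann}}
\def\rk{{\rm rk}\,}
\def\d{\partial}
\def\Fc{\mathcal{F}}
\def\G{\Gamma}
\def\eps{\varepsilon}
\def\PQ{\widehat P}

\title[Push-pull polytopes and Cauchy data]{Push-pull polytopes and Cauchy data}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
A theorem of Kiritchenko presents the Khovanskii--Pukhlikov ring of a push-pull polytope as a quadratic extension of the ring of its base.
We give a short proof, in which all relations are read off from the two initial values of a solution of a second order differential equation.
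The proof works over the integers and uses no Poincar\'e duality.
It also shows that one of the hypotheses of the theorem can be dropped.
\end{abstract}

\maketitle

\section{Introduction}
Consider the projectivization $Y=\P(E)$ of a rank two vector bundle $E$ on a smooth variety $X$.
The projective bundle formula describes the Chow ring of $Y$:
$$CH^*(Y)\simeq CH^*(X)[x]/(x^2-c_1(E)x+c_2(E)).$$
In convex geometry, the role of the Chow ring is played by the ring $R_P$ of a polytope $P$, due to Khovanskii and Pukhlikov \cite{KhP}.
In her work on Newton--Okounkov polytopes of Bott--Samelson varieties, Kiritchenko found a counterpart of $Y$, the {\em push-pull polytope} $\Delta$ over $P$.
Her main result \cite[Theorem 4.1]{K} gives conditions under which
$$R_\Delta\simeq R_P[x]/(x^2-c_1x+c_2). \eqno(1)$$

The proof in \cite{K}, which is the only one known to us, has three steps.
The first constructs a homomorphism $R_P\to R_\Delta$ with the help of auxiliary operators $D_3,\ldots,D_n$, whose existence is a hypothesis.
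The second verifies the quadratic relation.
The third asserts that there are no further relations, on the ground that $x$ is not in the image of $R_P$.
This step needs an additional argument, to exclude relations $a+bx=0$ with $b$ of positive degree.
The usual tool for such a task is Poincar\'e duality together with a comparison of socle degrees (see \cite[Lemma VI.4.11]{MS} and \cite[Section 1.2]{IMM}).
Over a field, rings of the form (1) were studied as Poincar\'e duality algebras by Smith and Stong \cite{SS}, and recently by Larson and Partida \cite[Section 3.1]{LP}.

In the present paper, we replace the first and the third steps by one observation.
The quadratic relation is a second order differential equation for the volume polynomial of $\Delta$.
Every derivative of this polynomial solves the same equation, so it is zero if and only if its two initial values are zero.
These initial values are derivatives of the volume polynomial of $P$.
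The ``if'' part shows that the map in (1) is well defined, and the ``only if'' part shows that it is injective.
Neither duality nor the operators $D_j$ appear, so we obtain (1) under fewer hypotheses (Section \ref{s.KhP}, Theorem \ref{t.main}).
Up to denominators, the hypotheses that remain are necessary (Section \ref{s.applications}).

The integral formula for the volume of $\Delta$ and the differential equation both come from \cite[Section 4]{K}.
We derive them again, relying only on textbook facts about Minkowski sums (Sections \ref{s.reminder} and \ref{s.def}).
The Cauchy problem for linear differential equations was related to Schubert calculus, for a different purpose, by Gatto and Scherbak \cite[Section 8]{GS}.

\section{Reminder on volume polynomials}\label{s.reminder}
We identify a convex polytope $K\subset\R^n$ with its support function $H_K(u)=\max_{z\in K}\langle u,z\rangle$.
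Minkowski sums then become sums of functions, and real linear combinations of polytopes are called {\em virtual polytopes}.
We need two classical results of Minkowski \cite[Section 5.1]{S}.
First, volume extends to virtual polytopes, and is a homogeneous polynomial of degree $n$ on each finite-dimensional space of them.
Second, if $P$ is a convex polytope of dimension $n$, then
$$\frac{d}{dt}\Big|_{t=0}\vol(P+tK)=\sum_{\G}\vol_{n-1}(\G)\,H_K(u_\G), \eqno(2)$$
where $\G$ runs over the facets of $P$, and $u_\G$ is the outer unit normal to $\G$.
Both sides are linear in $K$, so $K$ may be virtual.

Fix such a polytope $P$.
Polytopes with equal normal fans are said to be {\em analogous}.
Let $L_P$ be a lattice of virtual polytopes that contains $P$ and is generated by polytopes analogous to $P$.
If $P$ is a lattice polytope, one usually takes all lattice polytopes analogous to $P$ as generators.
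The convex polytopes in $L_P\otimes\R$ that are analogous to $P$ form an open cone $S$.
We write $y$ for a point of $L_P\otimes\R$, and $f(y)=\vol(y)$ for the {\em volume polynomial} of $P$.

Each $w\in L_P$ gives a directional derivative $\d_w$.
These derivatives generate the ring $A={\rm Sym}(L_P)$ of differential operators with constant integer coefficients.

\begin{defin}
The {\em Khovanskii--Pukhlikov ring} of $P$ is $R_P=A/\Ann(f)$, where $\Ann(f)=\{a\in A \ | \ af=0\}$.
\end{defin}

\section{Push-pull polytopes and their volumes}\label{s.def}
We recall the construction from \cite{K}.
Take $\PQ\in S\cap L_P$ and a collection $\Fc=\{F_1,\ldots,F_k\}$ of faces of $\PQ$ of codimension two, where $k\ge0$.
Let $\psi_i$ be a vector in the relative interior of the normal cone of $F_i$.
A {\em codimension two truncation} of $\PQ$ is a polytope
$$Q=\{z\in\PQ \ | \ \langle\psi_i,z\rangle\le H_{\PQ}(\psi_i)-\eps_i, \ i=1,\ldots,k\}.$$
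The depths $\eps_i>0$ are small, and $Q$ has one facet for each facet of $\PQ$ and one for each $F_i$.

\begin{defin}
The {\em push-pull polytope} $\Delta\subset\R^n\times\R$ is the convex hull of $P\times1$ and $Q\times0$.
More generally, $\Delta(s,P')$ is the convex hull of $P'\times s$ and $(P'+s(Q-P))\times0$, whenever $s>0$, $P'\in S$, and $P'-sP$ is a convex polytope.
\end{defin}

Identify $\R^n$ with $\R^n\times0$ and put $C=\Delta-P$.
Then
$$\Delta(s,P')=s\Delta+(P'-sP)=sC+P'.$$
The ring of $\Delta$ is taken with respect to the lattice $L_\Delta=\Z C\oplus L_P$.
Thus
$$R_\Delta=A[\d_s]/\Ann(V), \quad\mbox{where}\quad V(s,y)=\vol_{n+1}(sC+y).$$
(The coordinates in \cite{K} are centered at $y=P$. A shift of the origin does not affect annihilators.)

To compute $V$, put
$$v=\PQ-P,\qquad q(t,y)=\vol(y)-\vol(y+t(Q-\PQ)).$$
Clearly, $q(0,y)=0$.
The support functions of $Q$ and $\PQ$ agree on the facet normals of $P$, so (2) gives $\d_tq(0,y)=0$ for $y\in S$, and hence for all $y$.
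Therefore, we may write
$$q(t,y)=\vol_\Fc(y)\frac{t^2}{2}+\sum_{j=3}^n g_j(y)t^j, \eqno(*)$$
which defines the polynomials $\vol_\Fc$ and $g_j$.

The section of $\Delta(s,P')$ at height $s-t$ is
$$\left(1-\tfrac ts\right)P'+\tfrac ts\left(P'+s(Q-P)\right)=(P'+tv)+t(Q-\PQ).$$
Integrating the volumes of the sections, we get
$$V(s,y)=\int_0^s\bigl(f(y+tv)-q(t,y+tv)\bigr)\,dt \eqno(3)$$
on the open set where $s>0$ and $y-sP\in S$.
Both sides are polynomials, so (3) holds everywhere.

\begin{remark}\label{r.q}
In \cite{K}, the polynomial $q(t,P')$ is introduced as the volume removed from $P'$ by cuts of depths $t\eps_i$.
Let us check that it agrees with ours, so that $\vol_\Fc$ and $g_j$ agree as well.
In the setting of \cite{K}, the polytopes $\Delta(s,P')$ are all analogous.
In particular, so are the bottom facets $Q$ and $P+Q$ of $\Delta(1,P)$ and $\Delta(1,2P)$, which means that the normal fan of $Q$ refines that of $P$.
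For $P'\in S$ and small $t>0$ we have $P'-t\PQ\in S$, so the polytope $K=(P'-t\PQ)+tQ$ is analogous to $Q$.
Hence, its facet normals are the normals $u_\G$ of $P$ and the vectors $\psi_i$.
Since $H_K(u_\G)=H_{P'}(u_\G)$ and $H_K(\psi_i)=H_{P'}(\psi_i)-t\eps_i$, the polytope $K$ is exactly what remains of $P'$ after the cuts.
The removed volume is $\vol(P')-\vol(K)=q(t,P')$.
\end{remark}

\section{Projective bundle formula for a push-pull polytope}\label{s.KhP}
We keep the notation of the previous two sections, and write $O(s^m)$ for a polynomial divisible by $s^m$.

\begin{thm}\label{t.main}
Let $c_1=\d_v=\d_{\PQ}-\d_P$, and let $c_2\in A$ be a homogeneous operator of degree two with $c_2f=\vol_\Fc$.
Put $T=\d_s^2-c_1\d_s+c_2$, and assume that
$$T\bigl[q(s,y+sv)\bigr]=\vol_\Fc(y+sv). \eqno(**)$$
Then the ideal $\Ann(V)\subset A[\d_s]$ is generated by $T$ and $\Ann(f)$.
In other words, $\d_s\mapsto x$ gives an isomorphism of graded rings
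$$R_\Delta\simeq R_P[x]/(x^2-c_1x+c_2).$$
\end{thm}

\begin{remark}
In $(**)$, the operator $T$ acts after the substitution, as it does in \cite{K}.
The statement of \cite[Theorem 4.1]{K} requires in addition that $g_j=D_jf$ for some $D_j\in R_P$, where $j=3,\ldots,n$.
It follows from Theorem \ref{t.main} if we take for $c_2$ any homogeneous representative of the class denoted there by $D_\Fc$.
\end{remark}

\begin{proof}
Put $U=(\d_s-c_1)V$.
By $(*)$ and (3) we have $V=sf+\frac{s^2}{2}c_1f+O(s^3)$, so
$$U=f+O(s^2),\qquad V=sf+O(s^2). \eqno(4)$$
Hence, $TV=\d_sU+c_2V$ vanishes at $s=0$.
Since $\d_s-c_1$ kills $f(y+sv)$, formula (3) gives
$$\d_sTV=(c_2f)(y+sv)-T\bigl[q(s,y+sv)\bigr], \eqno(5)$$
and this is zero by $(**)$.
Thus $TV=0$.

Now take any $D\in A[\d_s]$.
As $T$ is monic in $\d_s$, we have $D\equiv a+b(\d_s-c_1)$ modulo $T$ for some $a,b\in A$.
By (4),
$$DV=aV+bU=bf+s\,af+O(s^2).$$
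On the other hand, $T(DV)=D(TV)=0$, and $T$ kills no nonzero polynomial divisible by $s^2$.
Indeed, if $h(y)s^m$ is the lowest term of such a polynomial, then its image has lowest term $m(m-1)h(y)s^{m-2}$.
Therefore, $DV=0$ if and only if $af=bf=0$.
This says precisely that $\Ann(V)$ is generated by $T$ and $\Ann(f)$.
\end{proof}

The omitted hypothesis is a real restriction over $\Z$, as the following example shows.

\begin{example}
Let $P\subset\R^3$ be the simplex with vertices $0,e_1,e_2,e_3$.
Translations do not change volumes, so we may take $L_P=\Z P$, and then $f=y^3/6$.
Cut the edge $\{z_1=z_2=0\}$ off the simplex $\PQ=3P$ to get
$$Q=3P\cap\{z_1+z_2\ge1\}=2P+[e_1,e_2].$$
The normal fan of $Q$ refines that of $P$, so Remark \ref{r.q} gives
$$q(t,y)=\int_0^t u(y-u)\,du=\frac{yt^2}{2}-\frac{t^3}{3}.$$
Here $\vol_\Fc=y$, $c_1=2\d_y$, $c_2=\d_y^2$, and $T=(\d_s-\d_y)^2$.
Condition $(**)$ holds because
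$$T\bigl[q(s,y+2s)\bigr]=(\d_s-\d_y)^2\left(\frac{ys^2}{2}+\frac{2s^3}{3}\right)=y+2s.$$
By Theorem \ref{t.main}, we have $R_\Delta\simeq\Z[\d_y,x]/(\d_y^4,(x-\d_y)^2)$.
However, $g_3=-1/3$ while $\d_y^3f=1$, so no $D_3\in R_P$ satisfies $D_3f=g_3$.
\end{example}

\section{Application: necessity of the hypotheses}\label{s.applications}
The expansions (4) hold for every push-pull polytope.
They show that the hypotheses of Theorem \ref{t.main} are forced, up to denominators, as soon as $R_\Delta$ has the rank predicted by (1).

\begin{prop}
The ranks of the abelian groups $R_\Delta$ and $R_P$ satisfy $\rk R_\Delta\ge2\,\rk R_P$.
Equality holds if and only if some homogeneous operator $c_2\in A\otimes\Q$ of degree two satisfies $c_2f=\vol_\Fc$ and $(**)$.
\end{prop}

\begin{proof}
The two ranks are the dimensions of the $\Q$-vector spaces $M=(A\otimes\Q)[\d_s]V$ and $N=(A\otimes\Q)f$.
For $G\in M$, let $J(G)=(G,\d_sG)|_{s=0}$ be its Cauchy data.
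By (4), we have $J(aV+bU)=(bf,af)$.
Hence, $J(M)\supset N\oplus N$, which proves the inequality.

If equality holds, then $J$ maps $M$ isomorphically onto $N\oplus N$.
By (3) and $(*)$,
$$\d_sU=-(\d_s-c_1)\bigl[q(s,y+sv)\bigr]=-s\,\vol_\Fc+O(s^2).$$
So $J(\d_sU)=(0,-\vol_\Fc)$, and $\vol_\Fc=c_2f$ for some $c_2\in A\otimes\Q$.
Since $f$ and $\vol_\Fc$ are homogeneous of degrees $n$ and $n-2$, we may replace $c_2$ by its part of degree two.
Now $J(TV)=J(\d_sU+c_2V)=0$.
Thus $TV=0$, and (5) turns into $(**)$.

Conversely, if such a $c_2$ exists, then the proof of Theorem \ref{t.main} applies with $A\otimes\Q$ in place of $A$.
It shows that $R_\Delta\otimes\Q$ is a free module of rank two over $R_P\otimes\Q$.
\end{proof}

\end{document}
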